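\documentclass[pagesize]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\stress}{\mathrm{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

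\begin{document}

\title{Periodically forced fluid-plate interaction:\\ a short proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A viscous incompressible fluid in a periodic layer, bounded below by a damped elastic plate, is considered. Celik and Kyed showed that small time-periodic forces produce a time-periodic strong solution in an $L^q$ framework for every $q>2$. We give a short proof of their theorem, and of the underlying maximal regularity theorem for every $q\in(1,\infty)$. The linearized system is solved by a formula directly in the layer. The formula involves two series without cancellation, and its $L^q$ estimates therefore follow from the scalar Marcinkiewicz theorem. No $L^q$ theory of the Stokes equations is presupposed. The nonlinear problem is then solved with one product lemma and the inverse function theorem.
\end{abstract}

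\section{Introduction}

A layer of viscous incompressible fluid resting on a thin damped plate is considered. When fluid and plate are driven by small time-periodic forces, the system has a strong solution with the same period. This absence of resonance is the main theorem of Celik and Kyed \cite{CK}. We give a short proof of it. Apart from Sobolev's embedding theorem and basic functional analysis, we rely only on the Marcinkiewicz multiplier theorem on a torus and the trace theorem for $W^{1,q}$.

Fix $\mathcal T,L,\mu_f,\mu_s>0$ and put
\[
\T:=\R/\mathcal T\Z,\qquad \omega:=(\R/L\Z)^2,\qquad \Omega:=\omega\times(0,1),\qquad Q:=\T\times\Omega .
\]
We write $x=(x',x_3)$, and a prime always indicates horizontal components or derivatives. The faces $x_3=0$ and $x_3=1$ are called the \emph{walls}. If the plate is displaced by $\eta(t,x')$ in the direction $-e_3$, the fluid occupies the image $\Omega_\eta(t)=\{-\eta(t,x')<x_3<1\}$ of $\Omega$ under
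\[
\phi_\eta(t)(x):=\bigl(x',\,x_3-(1-x_3)\eta(t,x')\bigr).
\]
Let $\Omega_\eta^\T:=\bigcup_{t\in\T}\{t\}\times\Omega_\eta(t)$, let $\nu$ be the outer unit normal of $\Omega_\eta(t)$ on the plate, and let $\stress(u,p):=\mu_f(\nabla u+\nabla u^\top)-pI$. Given forces $f$ on $Q$ and $h$ on $\T\times\omega$, the velocity $u$, the pressure $p$ and the displacement $\eta$ are to satisfy
\begin{equation}\label{NL}
\left\{\begin{aligned}
\pt^2\eta+\Delta'^2\eta-\mu_s\Delta'\pt\eta&=h+e_3\cdot\bigl((\stress(u,p)\nu)\circ\phi_\eta\bigr)_{|x_3=0}&&\text{in }\T\times\omega,\\
\pt u-\mu_f\Delta u+(u\cdot\nabla)u+\nabla p&=f\circ\phi_\eta^{-1}&&\text{in }\Omega_\eta^\T,\\
\Div u&=0&&\text{in }\Omega_\eta^\T,\\
u(t,x',-\eta(t,x'))&=-\pt\eta(t,x')\,e_3&&\text{on }\T\times\omega,\\
u(t,x',1)&=0&&\text{on }\T\times\omega,\\
\textstyle\int_\omega\eta\dd x'&=0&&\text{on }\T.
\end{aligned}\right.
\end{equation}
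For $q\in(1,\infty)$ we use the spaces
\begin{gather*}
\bL:=L^q(Q),\qquad \bP:=L^q(\T;W^{1,q}(\Omega)),\qquad \bB:=L^q(\T;W^{1-\frac1q,q}(\omega)),\\
\bE:=W^{1,q}(\T;L^q(\Omega))\cap L^q(\T;W^{2,q}(\Omega)),\\
\bS:=\bigl\{\eta\in W^{2,q}(\T;W^{1-\frac1q,q}(\omega))\cap L^q(\T;W^{5-\frac1q,q}(\omega)) : \textstyle\int_\omega\eta\dd x'=0\bigr\}.
\end{gather*}
The main theorem is \cite[Theorem 1.1]{CK}:

\begin{thm}\label{main}
Let $q\in(2,\infty)$. There is an $\varepsilon>0$ such that, whenever $(f,h)\in\bL^3\times\bB$ and $\norm{f}_{\bL}+\norm{h}_{\bB}\le\varepsilon$, the system \eqref{NL} has a solution with
\[
\eta\in\bS,\qquad u\circ\phi_\eta\in\bE^3,\qquad p\circ\phi_\eta\in\bP .
\]
\end{thm}

Most of the work concerns the linearized system
\begin{equation}\label{LIN}
\left\{\begin{aligned}
\pt^2\eta+\Delta'^2\eta-\mu_s\Delta'\pt\eta&=h-e_3\cdot(\stress(u,p)e_3)_{|x_3=0}&&\text{in }\T\times\omega,\\
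\pt u-\mu_f\Delta u+\nabla p&=f&&\text{in }Q,\\
\Div u&=g&&\text{in }Q.
\end{aligned}\right.
\end{equation}
We build its boundary conditions into the solution space
\[
\cX:=\bigl\{(u,p,\eta)\in\bE^3\times\bP\times\bS : u_{|x_3=0}=-\pt\eta\,e_3,\ \ u_{|x_3=1}=0\bigr\}.
\]
The data space is $\cY:=\bL^3\times\bG\times\bB$, where
\[
\bG:=\bigl\{g\in\bP\cap W^{1,q}(\T;\dot W^{-1,q}(\Omega)) : \textstyle\int_\Omega g\dd x=0\bigr\}
\]
and $\dot W^{-1,q}(\Omega)$ is the dual of $W^{1,q'}(\Omega)$ modulo constants, normed by $\norm{\nabla\psi}_{q'}$. We also prove \cite[Theorem 1.2]{CK}:

\begin{thm}\label{lin}
Let $q\in(1,\infty)$. For every $(f,g,h)\in\cY$ the system \eqref{LIN} has exactly one solution $(u,p,\eta)\in\cX$, and $\norm{(u,p,\eta)}_{\cX}\le C\norm{(f,g,h)}_{\cY}$.
\end{thm}

Here and below, $C$ depends only on $q,\mathcal T,L,\mu_f,\mu_s$.

The idea is to find the displacement and the pressure first. The velocity then solves a heat equation with Dirichlet data. The pressure differs by a harmonic function from that of the free-slip problem, which is solved by reflection. A cosine expansion in $x_3$ yields the wall values of this harmonic function in terms of two series. The terms of each series lie in one quadrant of the complex plane, and this fact gives both the lower bounds and the derivative bounds that the multiplier theorem requires. Steady and oscillatory modes are covered by the same formula.

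The proof in \cite{CK} constructs solutions by the Lax--Milgram theorem and shows uniqueness by duality. It obtains the estimate from a half-space result by localization, using a separate pressure estimate, the Bogovski\u{\i} operator and a compactness argument. None of these steps is needed here. The initial-value problem was treated in $L^q$ by Denk and Saal \cite{DS} in a half-space with the Newton polygon method, and by Maity and Takahashi \cite{MT} through $\mathcal R$-sectoriality of the coupled operator. Brandt, M\^indril\u{a} and Roy \cite{BMR} combined the latter approach with the Arendt--Bu theorem to find time-periodic solutions for a multilayered structure. All of these works build on the $L^q$ theory of the no-slip Stokes problem. The methods of \cite{MT,BMR} cover curved containers, whereas ours depends on flat walls. For time-periodic solutions in other settings see \cite{Cas,MS}.

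Several of our ingredients are borrowed. The reduction to a scalar symbol for $\eta$ appears, for the half-space, in \cite{DS,CK}. The use of transference, and the divergence form \eqref{Rg} of the transformed constraint, follow \cite{CK}. Reflection is the classical way to solve free-slip problems. Choosing a harmonic pressure so that the divergence vanishes on the walls is the influence matrix method of Kleiser and Schumann \cite{KS} from numerical analysis. Our contribution is to combine these devices with the quadrant argument of Lemma~\ref{symbols}.

\section{Preliminaries}

In this section and the next, $q\in(1,\infty)$ and functions may be complex-valued. We use the trace theorem \cite{Gag} in the following form: taking the values on the two walls is a bounded map $W^{1,q}(\Omega)\to W^{1-1/q,q}(\omega)^2$, and it has a bounded linear right inverse. The same is then true of
\[
(\gamma_+,\gamma_-)\colon\bP\to\bB^2,\qquad \gamma_\pm\varphi:=\tfrac12\bigl(\varphi_{|x_3=0}\pm\varphi_{|x_3=1}\bigr).
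\]
Split $\pi\Z$ into $Z_+:=2\pi\Z$ and $Z_-:=\pi+2\pi\Z$. A function $\varphi\in C^1[0,1]$ is the sum of its absolutely convergent cosine series $\sum_{n\in\pi\Z}[\varphi]_n\cos(nx_3)$. Evaluating at $0$ and $1$ gives
\begin{equation}\label{cos}
\gamma_\pm\varphi=\sum_{n\in Z_\pm}[\varphi]_n,\qquad\text{where }[\varphi]_n:=\int_0^1\varphi(x_3)\cos(nx_3)\dd x_3 .
\end{equation}

By the Hahn--Banach theorem, a function $g\in\bP$ with $\int_\Omega g\dd x=0$ belongs to $\bG$ if and only if there is a $G\in\bL^3$ with
\begin{equation}\label{G}
\int_Q g\,\pt\psi=\int_Q G\cdot\nabla\psi\qquad\text{for all }\psi\in C^\infty(\overline Q).
\end{equation}
Moreover, $\norm{g}_{\bP}+\min\norm{G}_{\bL}$ is an equivalent norm on $\bG$.

Even and odd extension in $x_3$ turn functions on $Q$ into functions on the torus
\[
\Gamma:=\T\times\omega\times\R/2\Z .
\]
Its dual variables are $y=(k,\xi,n)\in\frac{2\pi}{\mathcal T}\Z\times(\frac{2\pi}{L}\Z)^2\times\pi\Z$, and we abbreviate
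\[
\zeta:=(\xi,n),\qquad \beta:=(|k|+|\xi|^2)^{1/2}.
\]
The analogues of $\bL,\bP,\bE$ on $\Gamma$ are denoted by $\bL_\Gamma,\bP_\Gamma,\bE_\Gamma$. A hat denotes Fourier coefficients with respect to $(t,x')$, and a bar denotes the spatial mean, which is a function of $t$. If $m$ is defined on a subset of $\R^4$, then $\op(m)$ is the operator that multiplies the Fourier coefficients on $\Gamma$ by $m$ at the lattice points of this subset and annihilates the others. When $m$ is independent of $n$, it also acts on functions on $\T\times\omega$.

The following is the Marcinkiewicz multiplier theorem \cite[Corollary 6.2.5]{Gra} combined with de Leeuw's transference principle \cite{dL}, \cite[Theorem 4.3.7]{Gra}.

\begin{thm}\label{marc}
If $m\in C^\infty(\R^4)$ and $y^\alpha\partial^\alpha m$ is bounded for every $\alpha\in\{0,1\}^4$, then $\op(m)$ is bounded on $\bL_\Gamma$.
\end{thm}

To avoid computing derivatives, we call a smooth function $m$ on an open subset of $\R^4$ \emph{tame} if, for some constant $K$,
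\[
|y^\alpha\partial^\alpha m(y)|\le K|m(y)|\qquad\text{for all $y$ and all }\alpha\in\{0,1\}^4 .
\]
Monomials are tame. By the product and quotient rules, so are products of tame functions and reciprocals of nowhere vanishing tame functions. By the triangle inequality, a sum $m=\sum_j m_j$ is tame if it can be differentiated term by term, the $m_j$ are tame with a common constant, and
\begin{equation}\label{nocancel}
\sum_j|m_j|\le C|m| .
\end{equation}
Condition \eqref{nocancel} holds with $C=\sqrt2$ if, at each point, all terms lie in one closed quadrant. In particular, $|\xi|^2$, $|\zeta|^2$, $k^2+|\xi|^4$ and the symbol
\[
H:=ik+\mu_f|\zeta|^2\qquad\text{of the heat operator}\qquad \cH:=\pt-\mu_f\Delta
\]
are tame.

Let $c:=\frac12\min\{\pi,2\pi/L\}$, and consider the sets $U_\zeta:=\{|\zeta|>c\}$ and $U_\xi:=\{|\xi|>c\}$ in $\R^4$. Their lattice points are those with $\zeta\ne0$ and $\xi\neq0$, respectively.

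\begin{lem}[Multipliers]\label{mult}\leavevmode
\begin{enumerate}
\item[(a)] If $m$ is bounded and tame on $U_\zeta$ or on $U_\xi$, then $\op(m)$ is bounded on $\bL_\Gamma$.
\item[(b)] Let $m=m(k,\xi)$ be tame on $U_\xi$. If $|m|\le C\beta^{-4}$, then $\op(m)\colon\bB\to\bS$ is bounded. If $|m|\le C\beta^{4}$, then $\op(m)\colon\bS\to\bB$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\chi$ be a smooth function of $|\zeta|$, respectively $|\xi|$, that vanishes below $3c/2$ and equals $1$ above $2c$. Then $\op(m)=\op(\chi m)$, and $\chi m$ satisfies the hypothesis of Theorem~\ref{marc}.

(b) By (a), a bounded tame symbol in $(k,\xi)$ acts boundedly on $L^q(\T\times\omega)$. It commutes with translations, so it also acts boundedly on $\bB$, because
\[
\norm{b}_{\bB}^q=\norm{b}_{L^q(\T\times\omega)}^q+\int_\omega\frac{\norm{b(\cdot,\cdot+z)-b}_{L^q(\T\times\omega)}^q}{\operatorname{dist}(z,0)^{q+1}}\dd z .
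\]
For the first claim, apply this to the symbols $k^j\xi^\alpha m$ with $2j+|\alpha|\le4$. For the second, write $\op(m)\eta=\op\bigl(m/(k^2+|\xi|^4)\bigr)(\Delta'^2-\pt^2)\eta$.
\end{proof}

Let $\bA$ be the subspace of $\bE$ consisting of the functions independent of $x_3$. Applying the last claim of Lemma~\ref{mult} to monomials, we see that
\begin{equation}\label{SA}
\eta\mapsto(\eta,\partial_1\eta,\partial_2\eta,\pt\eta)\quad\text{is bounded from $\bS$ to $\bA^4$.}
\end{equation}

\section{Linearized system}

\subsection{Problems solved by reflection}

Lemma~\ref{mult}(a) on $U_\zeta$, applied to the symbols $k/H$ and $\zeta^\alpha/H$ with $|\alpha|\le2$, and to $\zeta^\alpha/|\zeta|^2$ with $1\le|\alpha|\le2$, shows that
\[
\mathcal K:=\op(1/H)\colon\bL_\Gamma\to\bE_\Gamma,\qquad
\mathcal D:=\op(-1/|\zeta|^2)\Div\colon\bL_\Gamma^3\to\bP_\Gamma
\]
are bounded. They satisfy $\cH\mathcal KF=F-\bar F$ and $\Delta\mathcal DF=\Div F$. The operator $\mathcal K$ preserves parity in $x_3$, and $\mathcal DF$ has the parity of $\Div F$. An odd function in $\bP_\Gamma$ vanishes on both walls.

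\begin{lem}[Dirichlet problems]\label{dir}\leavevmode
\begin{enumerate}
\item[(a)] If $d\in\bP$ vanishes on the walls and $\cH d=0$ or $\Delta d=0$ in $Q$, then $d=0$.
\item[(b)] For $F\in\bL$ there is a $w\in\bE$ that vanishes on the walls, with $\cH w=F$ and $\norm{w}_{\bE}\le C\norm{F}_{\bL}$.
\item[(c)] For $\rho_\pm\in\bB$ there is an $r\in\bP$ with $\Delta r=0$, $\gamma_\pm r=\rho_\pm$ and $\norm{r}_{\bP}\le C(\norm{\rho_+}_{\bB}+\norm{\rho_-}_{\bB})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each coefficient $\hat d(k,\xi,\cdot)$ solves $\partial_3^2\hat d=\lambda\hat d$ on $(0,1)$ with $\re\lambda\ge0$, and vanishes at both ends. Multiplying by its complex conjugate and integrating gives $\hat d=0$.

(b) Extend $F$ oddly, so that $\bar F=0$, and take $w:=\mathcal KF$.

(c) Use the trace theorem to choose $\Psi\in\bP$ with $\gamma_\pm\Psi=\rho_\pm$. Extend $\nabla'\Psi$ oddly and $\partial_3\Psi$ evenly to obtain a field $F\in\bL_\Gamma^3$. Then $\mathcal DF$ is odd and $\Delta\mathcal DF=\Delta\Psi$ in $Q$. Take $r:=\Psi-\mathcal DF$.
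\end{proof}

Now fix $(f,g,h)\in\cY$, and choose $G$ of minimal norm in \eqref{G}. Extend $g,f',G'$ evenly and $f_3,G_3$ oddly. Then $g\in\bP_\Gamma$ and $\bar g=0$. Applying \eqref{G} to the even part of a test function on $\Gamma$ shows that $\pt g=\Div G$ on $\Gamma$. Define
\begin{equation}\label{slipdef}
p_0:=\mathcal D(f-G+\mu_f\nabla g),\qquad F:=f-\nabla p_0,\qquad v:=\mathcal KF .
\end{equation}
These functions are bounded in $\bP_\Gamma$, $\bL_\Gamma^3$ and $\bE_\Gamma^3$ by $C\norm{(f,g,h)}_{\cY}$. The function $p_0$ is even, so $F_3$ and $v_3$ are odd. Also $\Div F=\Div G-\mu_f\Delta g=\cH g$, whence $\Div v=g-\bar g=g$. We have thus solved the free-slip problem up to a horizontal force that is constant in space:
\begin{equation}\label{slip}
\cH v+\nabla p_0=f-\bar F,\qquad \Div v=g,\qquad \bar F_3=0,\qquad v_3=0\ \text{ on the walls}.
\end{equation}

\subsection{Symbol of the coupled system}

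On $U_\xi$ we define the following functions of $(k,\xi)$:
\begin{gather*}
\kappa_\pm:=\sum_{n\in Z_\pm}\frac1{|\zeta|^2},\qquad
\sigma_\pm:=\sum_{n\in Z_\pm}\frac{n^2}{|\zeta|^2H},\qquad
N_\pm:=ik\kappa_\pm+\frac{|\xi|^2\kappa_\pm^2}{\sigma_\pm},\\
M:=|\xi|^4-k^2+i\mu_sk|\xi|^2+ik(N_++N_-).
\end{gather*}

\begin{lem}[Symbol estimates]\label{symbols}
The functions $\kappa_\pm,\sigma_\pm,N_\pm,M$ are tame on $U_\xi$, and
\[
0<\kappa_\pm\le\frac C{|\xi|},\qquad \frac1{|\sigma_\pm|}\le C\beta,\qquad |N_\pm|\le C\beta^2,\qquad \frac1{|M|}\le\frac{C}{\beta^4}.
\]
\end{lem}

\begin{proof}
Let $\Sigma_k:=\{a+ikb : a,b\ge0\}$. This closed convex cone lies in a quadrant, and inversion maps $\Sigma_k\setminus\{0\}$ onto $\Sigma_{-k}\setminus\{0\}$. The terms of $\kappa_\pm$ are positive. Since $H\in\Sigma_k$, the terms of $\sigma_\pm$ lie in $\Sigma_{-k}$. In both series the terms are tame uniformly in $n$, and each of their derivatives in $(k,\xi)$ is locally uniformly $O(n^{-2})$. Hence $\kappa_\pm$ and $\sigma_\pm$ are tame by \eqref{nocancel}.

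Comparison with an integral gives $\kappa_\pm\le|\xi|^{-2}+|\xi|^{-1}\le C|\xi|^{-1}$. For $|n|\ge\beta$ we have $|\zeta|^2\le2n^2$ and $|H|\le Cn^2$. Using \eqref{nocancel} again, and $\beta>c$, we obtain
\[
C|\sigma_\pm|\ge\sum_{n\in Z_\pm,\ |n|\ge\beta}n^{-2}\ge\frac1{C\beta}.
\]
Both terms of $N_\pm$ are tame and lie in $\Sigma_k$. Therefore $N_\pm$ is tame, $N_\pm\in\Sigma_k$, and $|N_\pm|\le C(|k|+\beta)\le C\beta^2$.

The inclusion $N_\pm\in\Sigma_k$ means that $\re N_\pm\ge0$ and $k\im N_\pm\ge0$. It follows that
\[
|\im M|\ge\mu_s|k||\xi|^2,\qquad -\re M\ge k^2-|\xi|^4 .
\]
These give $k^2\le C|M|$: use the first inequality if $|k|\le2|\xi|^2$, and the second otherwise. Hence $|k|\beta^2=k^2+|k||\xi|^2\le C|M|$. The definition of $M$ now yields $|\xi|^4\le|M|+C|k|\beta^2\le C|M|$, and so $\beta^4\le C|M|$. Finally, each term of $M$ is tame and at most $C\beta^4\le C|M|$ in modulus, so $M$ is tame by \eqref{nocancel}.
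\end{proof}

The horizontal velocity $v'$ need not vanish on the walls. We shall see that its contribution to the wall pressure is
\[
b_\pm:=\gamma_\pm\sum_{j=1}^2\op(m^\pm_j)F_j,\qquad m_j^\pm:=\frac{i\xi_j\kappa_\pm}{\sigma_\pm H}\quad\text{on }U_\xi .
\]
The symbols $m_j^\pm$ are tame, and $|m_j^\pm|\le C\beta/|H|\le C/|\zeta|$ by Lemma~\ref{symbols}. So Lemma~\ref{mult}(a) applies to $m_j^\pm$ and $\zeta m_j^\pm$, and $\op(m_j^\pm)$ maps $\bL_\Gamma$ boundedly into $\bP_\Gamma$. By the trace theorem and \eqref{slipdef},
\begin{equation}\label{b}
\norm{b_\pm}_{\bB}\le C\norm{(f,g,h)}_{\cY},\qquad
\hat b_\pm=\frac{\kappa_\pm}{\sigma_\pm}\,i\xi\cdot\gamma_\pm\hat v'\ \ (\xi\neq0),\qquad \hat b_\pm=0\ \ (\xi=0).
\end{equation}

\subsection{Pressure on the walls}

The next lemma replaces the divergence constraint by a Dirichlet problem for the pressure.

\begin{lem}[Divergence constraint]\label{key}
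Let $(u,p,\eta)\in\cX$ satisfy $\cH u+\nabla p=f$, and put $r:=p-p_0$. Then $\Div u=g$ if and only if
\begin{equation}\label{wall}
\Delta r=0,\qquad \gamma_\pm\hat r=\hat b_\pm-ikN_\pm\hat\eta\ \ \text{for }\xi\ne0,\qquad \gamma_-\hat r=0\ \ \text{for }\xi=0 .
\end{equation}
\end{lem}

\begin{proof}
Put $w:=u-v$ and $d:=\Div w=\Div u-g\in\bP$. By \eqref{slip} we have $\cH w+\nabla r=\bar F$, and hence $\cH d=-\Delta r$. On the walls $w'=-v'$, so that $d=\partial_3w_3-\Div'v'$ there. By Lemma~\ref{dir}(a), $d=0$ if and only if $\Delta r=0$ and, for all $(k,\xi)$,
\begin{equation}\label{wall2}
\gamma_\pm\partial_3\hat w_3=i\xi\cdot\gamma_\pm\hat v' .
\end{equation}
We may therefore assume $\Delta r=0$. For fixed $(k,\xi)$, the functions $\hat r$ and $\hat w_3$ of $x_3$ solve
\begin{equation}\label{ode}
\begin{gathered}
\partial_3^2\hat r=|\xi|^2\hat r,\qquad (ik+\mu_f|\xi|^2)\hat w_3-\mu_f\partial_3^2\hat w_3+\partial_3\hat r=0,\\
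\hat w_3(0)=-ik\hat\eta,\qquad \hat w_3(1)=0 .
\end{gathered}
\end{equation}
In particular, they are smooth on $[0,1]$.

Let $\xi\ne0$ and $n\in\pi\Z$. Testing the first equation with $\cos(nx_3)$ gives
\[
|\zeta|^2[\hat r]_n=\partial_3\hat r(1)\cos n-\partial_3\hat r(0),
\]
and the right-hand side is constant on each of the sets $Z_\pm$. In view of \eqref{cos},
\[
[\hat r]_n=\frac{\gamma_\pm\hat r}{\kappa_\pm|\zeta|^2}\qquad(n\in Z_\pm).
\]
Next we test the second equation with $n\sin(nx_3)$. Since
\[
\int_0^1\hat w_3\,n\sin(nx_3)\dd x_3=[\partial_3\hat w_3]_n-ik\hat\eta,\qquad
\int_0^1\partial_3\varphi\;n\sin(nx_3)\dd x_3=-n^2[\varphi]_n
\]
for any smooth $\varphi$, we obtain
\[
H\,[\partial_3\hat w_3]_n=n^2[\hat r]_n+(ik+\mu_f|\xi|^2)\,ik\hat\eta .
\]
Divide by $H$, insert the identity
\[
\frac{ik+\mu_f|\xi|^2}{H}=ik\,\frac{n^2}{|\zeta|^2H}+\frac{|\xi|^2}{|\zeta|^2},
\]
and sum over $n\in Z_\pm$. By \eqref{cos}, the result is
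\[
\gamma_\pm\partial_3\hat w_3=\frac{\sigma_\pm}{\kappa_\pm}\gamma_\pm\hat r+\bigl(ik\sigma_\pm+|\xi|^2\kappa_\pm\bigr)ik\hat\eta
=\frac{\sigma_\pm}{\kappa_\pm}\bigl(\gamma_\pm\hat r+ikN_\pm\hat\eta\bigr).
\]
By \eqref{b}, condition \eqref{wall2} is thus equivalent to $\gamma_\pm\hat r=\hat b_\pm-ikN_\pm\hat\eta$.

Let $\xi=0$. Then $\hat\eta=0$, and $\hat r$ is affine with slope $-2\gamma_-\hat r$. If $\gamma_-\hat r=0$, then \eqref{ode} gives $\hat w_3=0$ as in Lemma~\ref{dir}(a), and \eqref{wall2} holds. Conversely, if $d=0$, then $\partial_3\hat w_3=\hat d=0$. Hence $\hat w_3=0$, and \eqref{ode} gives $\gamma_-\hat r=0$.
\end{proof}

\subsection{Solution of the linearized system}

\begin{proof}[Proof of Theorem \ref{lin}]
Put $h_0:=h+(p_0-2\mu_fg)_{|x_3=0}\in\bB$. Let $(u,p,\eta)\in\cX$ and $r:=p-p_0$. If $\Div u=g$, then $\partial_3u_3=g$ on the walls, since $u'$ vanishes there. The plate equation in \eqref{LIN} then reads
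\[
\pt^2\eta+\Delta'^2\eta-\mu_s\Delta'\pt\eta=h_0+\gamma_+r+\gamma_-r .
\]
Given \eqref{wall}, this is equivalent to $M\hat\eta=\hat h_0+\hat b_++\hat b_-$ for $\xi\ne0$, together with $\gamma_+\hat r=-\hat h_0$ for $\xi=0$. By Lemma~\ref{key}, a triple in $\cX$ therefore solves \eqref{LIN} if and only if
\begin{gather}
\eta=\op(1/M)(h_0+b_++b_-),\label{f1}\\
\Delta r=0,\qquad \gamma_+r=b_+-\op(ikN_+)\eta-\bar h_0,\qquad \gamma_-r=b_--\op(ikN_-)\eta,\label{f2}\\
\cH u=f-\nabla p_0-\nabla r .\label{f3}
\end{gather}

We solve these equations in the order written. By \eqref{b} and Lemmas~\ref{symbols} and~\ref{mult}(b), formula \eqref{f1} defines an element $\eta\in\bS$, and the wall values in \eqref{f2} lie in $\bB$. Lemma~\ref{dir}(c) provides $r\in\bP$, and we set $p:=p_0+r$. By \eqref{SA}, the field $\ell:=-(1-x_3)\pt\eta\,e_3$ lies in $\bE^3$, and it has the wall values required of $u$. Lemma~\ref{dir}(b) with right-hand side $f-\nabla p-\cH\ell$ provides $u-\ell$. Then $(u,p,\eta)\in\cX$ solves \eqref{LIN}, and at every step the norm is bounded by $C\norm{(f,g,h)}_{\cY}$.

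By Lemma~\ref{dir}(a), equations \eqref{f1}--\eqref{f3} have only one solution in $\cX$. This proves uniqueness, which in turn shows that real data give a real solution.
\end{proof}

\begin{rem}
The fluid acts on the plate through the term $ik(N_++N_-)$ of $M$. Its part $-k^2(\kappa_++\kappa_-)=-k^2\coth|\xi|/|\xi|$ is the inertia of the added mass, and the remaining part is due to viscosity. The inclusion $N_\pm\in\Sigma_k$ says that the fluid can only increase the damping and the inertia of the plate.
\end{rem}

\section{Proof of the main theorem}

From now on $q>2$ and all functions are real. One lemma contains all the nonlinear estimates.

\begin{lem}[Products]\label{prod}
We have $\bA\hookrightarrow L^\infty(\T\times\omega)$, and pointwise multiplication is bounded as a map
\[
\bE\times\bP\to\bL,\qquad \bA\times\bL\to\bL,\qquad \bA\times\bP\to\bP,\qquad \bA\times\bE\to\bE .
\]
In particular, $\bA$ is a unital Banach algebra under an equivalent norm.
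\end{lem}

\begin{proof}
We first recall why
\begin{equation}\label{emb}
\bE\hookrightarrow L^\infty(\T;W^{1,q}(\Omega)).
\end{equation}
After extending in $x_3$ and mollifying, it suffices to consider $u\in C_0^\infty(\T\times\omega\times\R)$. For $j=1,2,3$, integration by parts gives
\[
\frac{\mathrm d}{\mathrm dt}\int|\partial_ju|^q\dd x=-q(q-1)\int|\partial_ju|^{q-2}\,\partial_j^2u\;\pt u\dd x .
\]
By H\"older's inequality, $t\mapsto\norm{\partial_ju(t)}_q^q$ has norm at most $C\norm{u}_{\bE}^q$ in $W^{1,1}(\T)$, and hence in $L^\infty(\T)$. Together with $W^{1,q}(\T;L^q)\hookrightarrow L^\infty(\T;L^q)$, this proves \eqref{emb}.

The first product bound follows from \eqref{emb} and $W^{1,q}(\Omega)\hookrightarrow L^{2q}(\Omega)$. Since $q>2$, we also have $W^{1,q}(\omega)\hookrightarrow L^\infty(\omega)$. With \eqref{emb} this gives $\bA\hookrightarrow L^\infty$, and hence the second bound. Applied on each horizontal slice, the same embedding gives
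\begin{equation}\label{slice}
\norm{a\varphi}_{L^q(\Omega)}\le C\norm{a}_{L^q(\omega)}\norm{\varphi}_{W^{1,q}(\Omega)} .
\end{equation}
Let $a\in\bA$, $\varphi\in\bP$ and $u\in\bE$. By the product rule, it remains to estimate in $\bL$ the terms in which $a$ is differentiated. For $\varphi\nabla'a$, $u\nabla'a$ and $\nabla u\otimes\nabla'a$, use \eqref{slice} with $\nabla'a\in L^\infty(\T;L^q(\omega))$. For $u\,\pt a$ and $u\nabla'^2a$, use \eqref{slice} with $u\in L^\infty(\T;W^{1,q}(\Omega))$. Both inclusions follow from \eqref{emb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We restrict $\eta$ to a small ball about $0$ in $\bS$. By \eqref{SA} and Lemma~\ref{prod}, we may assume that $|\eta|\le\frac12$, and that $(1+\eta)^{-1}$ and
\[
\nu=-(1+|\nabla'\eta|^2)^{-1/2}(\nabla'\eta,1)
\]
are given by convergent power series in the Banach algebra $\bA$. They are then smooth functions of $\eta$ with values in $\bA$ and $\bA^3$, and $\nu=-e_3$ at $\eta=0$.

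Since $\pt\eta$ and $\nabla'\eta$ are bounded, the change of variables $(t,x)\mapsto(t,\phi_\eta(t)(x))$ is bi-Lipschitz. It transforms the derivatives on $\Omega_\eta^\T$ into
\[
\partial_j^\eta:=\partial_j+(1-x_3)\frac{\partial_j\eta}{1+\eta}\,\partial_3\quad(j=t,1,2),\qquad \partial_3^\eta:=\frac1{1+\eta}\,\partial_3 .
\]
By \eqref{SA} and Lemma~\ref{prod}, the operator $\pt^\eta$ is bounded from $\bE$ to $\bL$, and $\partial_1^\eta,\partial_2^\eta,\partial_3^\eta$ are bounded from $\bE$ to $\bP$ and from $\bP$ to $\bL$. They depend smoothly on $\eta$ in operator norm, and are the ordinary derivatives at $\eta=0$. Let $\nabla^\eta$, $\Div^\eta$, $\Delta^\eta$ and $\stress^\eta$ be formed with these operators.

We now write $u,p$ for $u\circ\phi_\eta$, $p\circ\phi_\eta$, and put $X:=(u,p,\eta)$. The last three conditions in \eqref{NL} are those built into $\cX$. After multiplying the divergence constraint by $1+\eta$, we see that the first three say that $X$ solves \eqref{LIN} with data $(f,0,h)-R(X)$, where $R=(R_f,R_g,R_h)$ is given by
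\begin{align*}
R_f&:=(\pt^\eta-\pt)u-\mu_f(\Delta^\eta-\Delta)u+(\nabla^\eta-\nabla)p+(u\cdot\nabla^\eta)u,\\
R_g&:=(1+\eta)\Div^\eta u-\Div u,\\
R_h&:=-e_3\cdot\bigl(\stress^\eta(u,p)\nu+\stress(u,p)e_3\bigr)_{|x_3=0}.
\end{align*}

By Lemma~\ref{prod} and the trace theorem, $R_f$ and $R_h$ are smooth maps from a neighbourhood of $0$ in $\cX$ into $\bL^3$ and $\bB$. The product rule shows that
\begin{equation}\label{Rg}
R_g=\Div W,\qquad W:=\bigl(\eta u',\ (1-x_3)\nabla'\eta\cdot u'\bigr).
\end{equation}
By Lemma~\ref{prod}, $W\in\bE^3$ is a bounded bilinear function of $(\eta,u)$, and it vanishes on the walls because $u'$ does. Hence $R_g\in\bP$ has mean zero over $\Omega$ and satisfies \eqref{G} with $G=\pt W$. So $R_g$ is a smooth map into $\bG$, and $R$ is a smooth map into $\cY$.

The convective term is quadratic in $u$. The rest of $R$ is linear in $(u,p)$ and vanishes at $\eta=0$. Consequently $\norm{R(X)}_{\cY}\le C\norm{X}_{\cX}^2$ near $0$, so that $R(0)=0$ and $\mathrm DR(0)=0$.

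Let $\mathcal S\colon\cY\to\cX$ be the bounded linear solution operator from Theorem~\ref{lin}. The problem has become
\[
X+\mathcal SR(X)=\mathcal S(f,0,h).
\]
The left-hand side is a smooth function of $X$ that vanishes at $0$, and its derivative at $0$ is the identity. By the inverse function theorem, it maps a neighbourhood of $0$ in $\cX$ bijectively onto another one. If $\varepsilon$ is small enough, the latter contains $\mathcal S(f,0,h)$ whenever $\norm{f}_{\bL}+\norm{h}_{\bB}\le\varepsilon$. This yields the required solution.
\end{proof}

\end{document}
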